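\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm, vmargin=3.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tcov}{T_{\mathrm{cov}}}

\title{A short proof of the cover time asymptotics for\\ branching random walks on regular trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a nearest-neighbour branching random walk on the regular tree of degree $d\ge3$, whose offspring law has mean $d$ and finite variance. Roberts proved that, almost surely on survival, the ball of radius $r$ is covered at time $r+\frac{2}{\log(3/2)}\log\log r+o(\log\log r)$. We give a short and elementary proof, which also reduces the error term to $O(1)$. Both bounds come from one-step estimates on the square root of the number of particles at a vertex. The lower bound follows a single greedily chosen ray, and the upper bound uses a single union bound.
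\end{abstract}

\section{Introduction and main result}

Let $T$ be the infinite tree with all degrees equal to $d\ge3$, rooted at a vertex $0$, and let $\mu$ be a law on $\{0,1,2,\ldots\}$ with mean $d$ and finite variance. The \emph{branching random walk} (BRW) starts from a single particle at $0$. In one unit of time, every particle is replaced by a $\mu$-distributed number of children, and each child is placed at a uniformly random neighbour of its parent's position, all choices being independent. Thus a particle sends on average one child to each neighbouring vertex. The process \emph{survives} if there are particles at all times.

Write $|x|$ for the distance from $0$ to $x$, and $H(x)\in[0,\infty]$ for the time of the first visit to $x$. The cover time of the ball of radius $r$ is
\[\tcov(r)=\max_{|x|\le r}H(x).\]

\begin{thm}\label{mainthm}
Let $d\ge3$. Almost surely on the event of survival,
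\[\tcov(r)=r+\frac{2}{\log(3/2)}\log\log r+O(1)\quad\text{as }r\to\infty,\]
where the implied constant is random. In particular, almost surely on survival,
\[\lim_{r\to\infty}\frac{\tcov(r)-r}{\log\log r}=\frac{2}{\log(3/2)}.\]
\end{thm}

The second statement is the main theorem of Roberts \cite{roberts}. Our purpose is to give a simpler proof of it, and the bounded error term comes at no extra cost. Apart from elementary inequalities, we use only the central limit theorem and the fact that a supercritical Galton--Watson process almost surely tends to infinity when it survives \cite[Section 5.1]{lyons_peres}.

Section \ref{bgsec} describes earlier work and the idea of the proof. Section \ref{sqrtsec} contains the estimates on particle numbers. From these we deduce the lower bound in Section \ref{lbsec} and the upper bound in Section \ref{ubsec}.

\section{Background, heuristic and open questions}\label{bgsec}

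Let $Z_t(x)$ be the number of particles at $x$ at time $t$, and let $\F_t$ be the $\sigma$-algebra generated by the process up to time $t$. Under $\P_N$ the process starts from $N$ particles at $0$, so that $\P=\P_1$. A \emph{ray} is an infinite self-avoiding path starting at $0$. We write $a_k\asymp b_k$ if $a_k/b_k$ is bounded above and below by positive constants for large $k$, and we put $\kappa=2/\log(3/2)$. Since $\tcov(r)=\tcov(\lfloor r\rfloor)$, we take $r$ to be an integer from now on.

\subsection{Background}

The linear speed of the extremal particle of a BRW on the line was found by Hammersley \cite{hammersley}, Kingman \cite{kingman} and Biggins \cite{biggins}. Bramson \cite{bramson} showed that when the particles taking only extreme steps form a critical branching process, the correction to the linear term is of order $\log\log n$. On the tree, Benjamini and Kozma obtained a cover time bound of the form $r+O(\log r)$ for deterministic branching, and Roberts \cite{roberts} then found the true second-order term. See Zhang \cite[Section 1.2]{zhang} for a recent account of these and related results.

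The only earlier proof of Roberts's theorem that we know is his own. In its arXiv version, particles are frozen after a given number of steps away from a target vertex. The lower bound finds late vertices by a two-stage selection at every scale, using Kolmogorov's survival estimate and the FKG inequality. The upper bound combines Kolmogorov's estimate with Pakes's limit theorem for total progeny and with Chernoff bounds on the number of frozen particles. We need none of these steps.

We do keep two ideas from \cite{roberts}: sorting particles by their number of steps in the wrong direction, which goes back to \cite{bramson}, and using scales that grow by the power $3/2$. Taking the square root of a critical branching process is a familiar device in the study of cover times for simple random walk; see for example Belius, Rosen and Zeitouni \cite{brz}. The calculation in Lemma \ref{losslem} is the standard one for lower tails of sums of nonnegative variables, as in Maurer \cite{maurer}. The final step of Section \ref{ubsec} is the usual zero--one argument for inherited properties \cite[Section 5.1]{lyons_peres}.

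We will use the following fact about scales twice. If $r_k$ are positive integers with $r_k\to\infty$ and $r_{k+1}\asymp r_k^{3/2}$, then as $k\to\infty$,
\begin{equation}\label{scales}
2k=\kappa\log\log r+O(1)\quad\text{uniformly over }2r_{k-1}\le r\le 2r_k.
\end{equation}
Indeed, choose $a$ with $|\log r_{k+1}-\frac32\log r_k|\le a$ for all $k$. Then $(2/3)^k(\log r_k+2a)$ is non-increasing, while $(2/3)^k(\log r_k-2a)$ is non-decreasing and eventually positive. Hence $\log r_k\asymp(3/2)^k$, which gives \eqref{scales}.

\subsection{Heuristic}

Along a ray, think of the particles that are at distance $n$ at time $n+2k$ as the $k$th wave. A wave of $m$ particles fluctuates by about $\sqrt m$ in one step, so the square root of its size fluctuates by about $1$. If we steer the ray by always taking the emptier of two branches, then this square root decreases at a constant rate, once the earlier waves have died out. On the other hand there are only exponentially many paths of length $n$, so on no ray can the square root lose more than $O(n)$ in $n$ steps.

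On the worst rays, a wave of $R^2$ particles therefore travels a distance of order $R$. At each step it feeds of order $R^2$ particles into the next wave, which grows to size $R^3$ and so travels a distance of order $R^{3/2}$. Each delay of two time units thus raises the covered radius to the power $3/2$, and \eqref{scales} explains the constant $\kappa$.

\subsection{Open questions}

Roberts asks whether his theorem has a refinement like Bramson's result on the line, in which the bounded term is described by a single random variable. Theorem \ref{mainthm} shows that the remaining term is bounded, but does not identify it. Concretely, if $\rho_k$ is the least $r$ with $\tcov(r)>r+2k$, then $\log\rho_k\asymp(3/2)^k$ almost surely on survival. Does $(2/3)^k\log\rho_k$ converge?

\section{Square roots of particle numbers}\label{sqrtsec}

\subsection{One step}

We begin by showing that the square root of a particle number is unlikely to drop much in one step. The constants $K$, $c$ and $C$ below depend only on $d$ and $\mu$.

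\begin{lem}\label{losslem}
There is $K\in[1,\infty)$ with the following property. If $m\ge0$ particles sit at neighbours of a vertex $x$, and $S$ is the number of their children that land on $x$, then
\[\E\Big[\exp\big((\sqrt m-\sqrt S)^+\big)\Big]\le K.\]
\end{lem}

\begin{proof}
We may assume that $m\ge1$. Then $S$ is a sum of $m$ independent copies of a variable $\xi\ge0$ with $\E[\xi]=1$ and $\beta:=\E[\xi^2]<\infty$. Since $e^{-u}\le1-u+u^2/2$ for $u\ge0$,
\[\E\big[e^{(m-S)/\sqrt m}\big]\le e^{\sqrt m}\Big(1-\frac1{\sqrt m}+\frac{\beta}{2m}\Big)^m\le e^{\beta/2}.\]
As $(\sqrt m-\sqrt S)^+\le(m-S)^+/\sqrt m$ and $e^{u^+}\le1+e^u$, we can take $K=1+e^{\beta/2}$.
\end{proof}

Given a choice of two directions, however, we can make it drop by a constant on average.

\begin{lem}\label{choicelem}
There is $c>0$ with the following property. If $m\ge1$ particles sit at one vertex, and $S$ and $S'$ are the numbers of their children that land on two given distinct neighbours, then
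\[\E\big[\sqrt{\min(S,S')}\,\big]\le\sqrt m-c.\]
\end{lem}

\begin{proof}
The difference $S-S'$ is a sum of $m$ i.i.d.\ variables with mean $0$ and variance $2$. So $\E|S-S'|/\sqrt m$ is positive for each $m$, and has a positive $\liminf$ by the central limit theorem. Choose $c\in(0,1)$ such that it is at least $4c$ for all $m$. Then
\[\E[\min(S,S')]=m-\tfrac12\E|S-S'|\le m-2c\sqrt m\le(\sqrt m-c)^2,\]
and Jensen's inequality finishes the proof.
\end{proof}

\subsection{Along a greedy ray}

For each vertex $x$, fix two distinct neighbours $x'$ and $x''$ that are further from the root than $x$. This is where we need $d\ge3$. Define a random ray by setting $x_0=0$ and
\[x_{n+1}=\text{whichever of $x_n'$ and $x_n''$ holds fewer particles at time $H(x_n)+1$,}\]
taking $x_n'$ if there is a tie or if $H(x_n)=\infty$.

Orient the edges of this ray away from the root, and all other edges towards the root, so that every vertex has exactly one outgoing edge. The \emph{lag} of a particle is the number of steps in its ancestral path that go against the orientation. A child's lag is at least that of its parent. Let $Y^k_t$ be the number of particles at time $t$ with lag at most $k$; in particular $Y^{-1}_t=0$.

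For any $\ell\ge t$, a particle with lag $j$ at time $t$ has taken $t-j$ steps towards $x_\ell$ and $j$ steps away from it, and so is at distance $\ell-t+2j$ from $x_\ell$. It follows that
\begin{gather}
\text{a particle at $x_n$ at time $t$ has lag $(t-n)/2$;}\label{lag1}\\
\text{a particle with lag at most $k$ at time $n+2k$ is in the subtree rooted at $x_n$.}\label{lag2}
\end{gather}

\begin{lem}\label{greedylem}
Let $k,s,t\ge0$ be integers. Then $Y^k_t$ is $\F_t$-measurable, and
\begin{equation}\label{mean}
\E[Y^k_{t+1}\mid\F_t]\le Y^k_t+(d-1)Y^{k-1}_t.
\end{equation}
If $t\ge s+2k$, then on the event $\{Y^{k-1}_s=0\}$ we also have
\begin{equation}\label{drift}
\E\Big[\sqrt{Y^k_{t+1}}\Bigm|\F_t\Big]\le\sqrt{Y^k_t}-c\,\ind_{\{Y^k_t>0\}}.
\end{equation}
\end{lem}

\begin{proof}
Suppose that $H(v)\le t$. The other vertices on the path from $0$ to $v$ were all visited by time $t-1$, so $\F_t$ determines whether $v$ is on the ray. Hence $\F_t$ determines the orientation of every edge crossed so far, and therefore all lags at time $t$.

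It also determines the outgoing edge at $v$, except when $v$ is on the ray and $H(v)=t$. In this exceptional case $v'$ and $v''$ can receive particles at time $t+1$ only from $v$, so the number of children that take the outgoing edge is $\min(S,S')$, as in Lemma \ref{choicelem} with $m=Z_t(v)$. In either case, the number of children that take the outgoing edge at $v$ has conditional mean at most $Z_t(v)$.

All particles at one vertex at time $t$ have the same lag. Summing over vertices, the $Y^k_t-Y^{k-1}_t$ particles with lag exactly $k$ therefore contribute at most $Y^k_t-Y^{k-1}_t$ to the conditional mean of $Y^k_{t+1}$. Those with smaller lag contribute $dY^{k-1}_t$. This proves \eqref{mean}.

Now suppose that $Y^{k-1}_s=0$ and $n:=t-2k\ge s$. From time $s$ onwards every particle has lag at least $k$. Since $H(x_n)\ge n\ge s$, \eqref{lag1} gives $H(x_n)\ge t$. By \eqref{lag1} and \eqref{lag2}, the particles counted by $Y^k_t$ are then exactly those at $x_n$, and each has lag $k$. If there are none, then $Y^k_{t+1}=0$. Otherwise $x_n$ is in the exceptional case, so $Y^k_{t+1}=\min(S,S')$ with $m=Y^k_t$, and Lemma \ref{choicelem} gives \eqref{drift}.
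\end{proof}

\subsection{Along all rays}

Given any ray $(y_n)_{n\ge0}$, write $z_k(n)=Z_{n+2k}(y_n)$ for $k,n\ge0$, and put $z_{-1}(n)=0$. The next lemma says that each wave collects the total mass of the previous one, up to a linear loss in the square root.

\begin{lem}\label{allrayslem}
There is $C\in(0,\infty)$ such that for each $N\ge1$ the following holds with $\P_N$-probability at least $1/2$. For every ray and all $k,n\ge0$,
\begin{equation}\label{allrays}
\sqrt{z_k(n)}\ge\sqrt{\Sigma_k(n)}-C(n+k),\qquad\text{where}\quad\Sigma_k(n)=z_k(0)+\sum_{j=2}^{n+1}z_{k-1}(j).
\end{equation}
\end{lem}

\begin{proof}
For $t\ge1$, define the loss at $y$ at time $t$ by
\[D_t(y)=\bigg(\Big(\sum_{v\sim y}Z_{t-1}(v)\Big)^{1/2}-Z_t(y)^{1/2}\bigg)^+,\]
where the sum is over the neighbours of $y$. If $0=y_0,y_1,\ldots,y_n=y$ is the path from the root to $y$, let $L_k(y)=\sum_{j=1}^nD_{j+2k}(y_j)$. Lemma \ref{losslem} gives $\E_N[e^{D_t(y)}\mid\F_{t-1}]\le K$, and so $\E_N[e^{L_k(y)}]\le K^{|y|}$. Take $C=\log(4dK)$. By Markov's inequality and a union bound,
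\[\P_N\big(L_k(y)>C(|y|+k)\text{ for some $y$ and $k$}\big)\le\sum_{n\ge1}\sum_{k\ge0}(dK)^ne^{-C(n+k)}\le\sum_{n\ge1}\sum_{k\ge0}4^{-n-k}=\frac49.\]

It therefore suffices to prove the deterministic inequality $\sqrt{z_k(n)}\ge\sqrt{\Sigma_k(n)}-L_k(y_n)$. We use induction on $n$, there being equality when $n=0$. For $n\ge1$, let $\phi(u)=\sqrt{u^2+z_{k-1}(n+1)}$, which is increasing and $1$-Lipschitz on $[0,\infty)$. At time $n+2k-1$, the neighbours $y_{n-1}$ and $y_{n+1}$ of $y_n$ hold $z_k(n-1)$ and $z_{k-1}(n+1)$ particles respectively. Hence
\begin{align*}
\sqrt{z_k(n)}&\ge\phi\big(\sqrt{z_k(n-1)}\big)-D_{n+2k}(y_n)\\
&\ge\phi\big(\sqrt{\Sigma_k(n-1)}\big)-L_k(y_{n-1})-D_{n+2k}(y_n)=\sqrt{\Sigma_k(n)}-L_k(y_n).\qedhere
\end{align*}
\end{proof}

\section{Proof of the lower bound in Theorem \ref{mainthm}}\label{lbsec}

We show that almost surely
\begin{equation}\label{lower}
\liminf_{r\to\infty}\big(\tcov(r)-r-\kappa\log\log r\big)>-\infty.
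\end{equation}
Fix an integer $r_0\ge1$ and let $r_k=\lceil2d\,r_{k-1}^{3/2}\rceil$ for $k\ge1$. Then $r_k\ge6r_{k-1}\ge2r_{k-1}+2k$. We will prove that, with high probability, for every $k$ the particles with lag at most $k$ have died out by time $2r_k$. Let
\[\A_t=\{Y^j_{2r_j}=0\text{ for every $j\ge0$ with }2r_j\le t\}\in\F_t\]
be the event that none of these deadlines has been missed by time $t$.

First we bound the means $m_k(t)=\E[Y^k_t\ind_{\A_t}]$ and their suprema $M_k=\sup_tm_k(t)$. Since $\A_{t+1}\subset\A_t$, \eqref{mean} gives, for $k\ge0$,
\[m_k(0)=1,\qquad m_k(t+1)\le m_k(t)+(d-1)m_{k-1}(t).\]
Thus $M_0=1$. For $k\ge1$ we have $m_{k-1}(t)=0$ whenever $t\ge2r_{k-1}$, so
\[M_k\le1+2(d-1)r_{k-1}M_{k-1}\le2d\,r_{k-1}M_{k-1}\le\frac{r_k^2}{4r_{k-1}^2}M_{k-1}.\]
By induction, $\sqrt{M_k}\le2^{-k}r_k/r_0$.

Next let $\mathcal B_k=\A_{r_k}\cap\{Y^k_{2r_k}>0\}$, the event that the $k$th deadline is the first to be missed. On $\A_{r_k}$, the inequality \eqref{drift} holds for all $t\ge r_k$: take $s=2r_{k-1}$, or $s=0$ if $k=0$. Multiply it by $\ind_{\A_{r_k}}$, take expectations and sum over $r_k\le t<2r_k$. The sum telescopes, and on $\mathcal B_k$ we have $Y^k_t>0$ for all these $t$, so
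\[c\,r_k\,\P(\mathcal B_k)\le\E\Big[\sqrt{Y^k_{r_k}}\,\ind_{\A_{r_k}}\Big]\le\sqrt{M_k}\le\frac{2^{-k}r_k}{r_0}.\]
Therefore $\sum_{k\ge0}\P(\mathcal B_k)\le2/(cr_0)$.

If no $\mathcal B_k$ occurs, then for each $k\ge1$ all particles from time $2r_{k-1}$ onwards have lag at least $k$. By \eqref{lag1},
\[\tcov(r)\ge H(x_r)\ge r+2k\quad\text{for all }r\ge2r_{k-1},\]
and \eqref{scales} gives \eqref{lower}. So \eqref{lower} has probability at least $1-2/(cr_0)$, and letting $r_0\to\infty$ completes the proof.\qed

\section{Proof of the upper bound in Theorem \ref{mainthm}}\label{ubsec}

Call a BRW on $T$ \emph{fast} if
\[\limsup_{r\to\infty}\big(\tcov(r)-r-\kappa\log\log r\big)<\infty.\]
We must show that our process is almost surely fast on survival. We first find $N$ such that $\P_N(\text{fast})\ge1/2$.

Take $C$ from Lemma \ref{allrayslem}, let $b=3C+1$, and define new scales by $r_0=\lceil4b^2\rceil$ and $r_k=\lfloor r_{k-1}^{3/2}/b\rfloor$. By induction $r_k\ge2r_{k-1}$, and in particular $r_k\ge k$. Start with $N=r_0^3$ particles at $0$, and suppose that the event in Lemma \ref{allrayslem} occurs. We claim that on every ray, for every $k\ge0$,
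\begin{equation}\label{bigwave}
z_k(n)\ge r_k^2\quad\text{whenever }r_k<n\le2r_k.
\end{equation}
For such $n$ we have $C(n+k)\le3Cr_k$, so by \eqref{allrays} it is enough to check that $\Sigma_k(n)\ge(br_k)^2$. For $k=0$ this holds because $\Sigma_0(n)=N=r_0^3$. If $k\ge1$ and \eqref{bigwave} holds for $k-1$, then the terms with $r_{k-1}<j\le2r_{k-1}$ already give $\Sigma_k(n)\ge r_{k-1}^3\ge(br_k)^2$. This proves the claim.

By \eqref{bigwave}, $H(y_{2r_k})\le2r_k+2k$ on every ray $(y_n)$. Particles can reach $y_{n+1}$ only by way of $y_n$, so $H(y_n)-n$ is non-decreasing in $n$. Since every vertex lies on a ray,
\[\tcov(r)\le r+2k\quad\text{for all }r\le2r_k,\]
and by \eqref{scales} the process is fast. Thus $\P_N(\text{fast})\ge1/2$.

It remains to return to one initial particle. Being fast does not depend on where the balls are centred, because the ball of radius $r$ about one vertex lies in the ball of radius $r+O(1)$ about any other. So a BRW started from one particle is fast with the same probability $p$, wherever it starts. Moreover, if the descendants of some set of particles alive at time $t$ form a fast BRW, then the whole process is fast.

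Since $\E[Z_{t+1}(x)]=\sum_{v\sim x}\E[Z_t(v)]$, we have $\E[Z_{2t}(0)]\ge d^t$. Choosing $t$ with $d^t\ge N$ gives
\[p\ge\tfrac12\,\P(Z_{2t}(0)\ge N)>0.\]
Finally, let $W_t$ be the total number of particles at time $t$. These particles start independent BRWs, so for every $t$,
\[\P(\text{the process survives and is not fast})\le\E\big[(1-p)^{W_t}\ind_{\{W_t>0\}}\big].\]
Almost surely, $W_t$ is either eventually zero or tends to infinity. The right-hand side therefore tends to $0$ as $t\to\infty$, which completes the proof of Theorem \ref{mainthm}.\qed

\end{document}
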